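\documentclass{amsart}
\usepackage{amssymb, amsfonts, mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\epz}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\SI}{\Sigma}
\newcommand{\com}{\circ}
\newcommand{\iso}{\cong}
\newcommand{\ten}{\otimes}
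\newcommand{\rtarr}{\longrightarrow}
\newcommand{\fs}{f_{\sharp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{Isomorphisms between adjoints and the preservation of coproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The formal isomorphism theorems of Fausk, Hu, and May identify a right adjoint with a
twist of a left adjoint, provided that the right adjoint is known to preserve coproducts.
We ask how much of this proviso is needed. In the Wirthm\"uller context none of it is: if
the comparison map is an isomorphism on the unit and on a set of compact generators, then it
is an isomorphism on all objects. This extends to well generated categories, with a sharp
bound on the test objects, and it fails for arbitrary generators. In the Grothendieck and
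Verdier contexts, for compactly generated categories with models, it is enough that the
right adjoint preserve countable coproducts.
\end{abstract}

\maketitle

\tableofcontents

Let $f^*\colon\sD\rtarr\sC$ be an exact strong symmetric monoidal functor between closed
tensor triangulated categories. Fausk, Hu, and May \cite{FHM} compare the adjoints that
accompany $f^*$ by means of two natural maps
$$\om\colon f_*X\rtarr f_!(X\ten C)\quad\text{and}\quad
\phi\colon f^*Y\ten f^!Z\rtarr f^!(Y\ten Z).$$
Their formal Wirthm\"uller isomorphism theorem \cite[6.1]{FHM} passes from compact generators
of $\sC$ to all objects under the hypothesis that $\sD$ has compact generators which $f^*$
carries to compact objects. We remove this hypothesis (Theorem \ref{FW}). The category $\sD$
need not have generators of any kind, and the preservation of compact objects becomes a
conclusion. Moreover, $\sC$ need only be well generated. The natural further statement, that
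any set of generators will do, is false (Examples \ref{notperfect} and \ref{cardinal}).
The formal Grothendieck and Verdier isomorphism theorems \cite[6.4, 6.5]{FHM} assume that
$f^!$ preserves all coproducts. For compactly generated $\sC$, we show that countable
coproducts suffice, so that $\phi$ can be tested on one object $Y$ (Theorem \ref{FGV}).
For this we need either a model for $\sD$ or the absence of measurable cardinals.

The arguments of \S\S1--2 are formal and use no triangulation. In \S\S3--4 we prove what is
needed about triangulated categories, in particular that compactness can be tested on
countable coproducts. The isomorphism theorems and the counterexamples are in \S5.

The closest earlier work is that of Balmer, Dell'Ambrogio, and Sanders \cite{BDS}, which
builds on Neeman's \cite{Nee} and is continued in \cite{San}. They characterize both
isomorphisms when $\sC$ and $\sD$ are rigidly-compactly generated. In that setting $f^*$
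preserves compact objects automatically, so the gain in Theorem \ref{FW} lies outside it,
whereas Theorem \ref{FGV} sharpens their criterion \cite[1.7]{BDS} inside it. Balan \cite{Bal}
obtains Wirthm\"uller isomorphisms from exactness assumptions on $f_!$ instead of from
generators. Cnossen \cite{Cn} and Hilman, Kirstein, and Kremer \cite{HKK} study them in
parametrized category theory; as in \cite{HKK}, we start from an arbitrary ``fundamental
class'' $\tau$. The methods of \S3 come from Neeman \cite{NeeB} and Krause \cite{Kr1, Kr2, Kr3}.
The decomposition by ultrafilters that opens the proof in \S4 is a standard device, going back
to \L o\'s and Eda; see \cite[Ch.\,III]{EM} and, for its use in questions of compactness,
\cite{KZ}.

\section{The general context: the comparison map $\om$}

We use the notation of \cite{FHM}. Thus $\sC$ and $\sD$ are closed symmetric monoidal
categories with units $S$ and $T$, and $f^*\colon\sD\rtarr\sC$ is a strong symmetric monoidal
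functor, whose structure isomorphisms we suppress. It has a right adjoint $f_*$, with unit
$\eta$ and counit $\epz$. The adjoint of $u\colon f^*Y\rtarr X$ is written
$\tilde u\colon Y\rtarr f_*X$, and
$$\pi\colon Y\ten f_*X\rtarr f_*(f^*Y\ten X)$$
is the adjoint of $\id\ten\epz$.

\begin{defn}
In the {\em Verdier--Grothendieck context}, we are also given a functor $f_!\colon\sC\rtarr\sD$
with a right adjoint $f^!$, with unit $\zeta$ and counit $\sigma$, and a natural isomorphism
$$\hat\pi\colon Y\ten f_!X\rtarr f_!(f^*Y\ten X).$$
We require $\hat\pi$ to be unital and associative: it is the identity for $Y=T$, and for
$Y\ten Z$ it is $\hat\pi\com(\id\ten\hat\pi)$. There are two special cases, in which these
requirements are automatic. In the {\em Grothendieck context}, $f_!=f_*$ and $\hat\pi=\pi$.
In the {\em Wirthm\"uller context}, $f^!=f^*$ and $\hat\pi$ is inverse to the adjoint
$\bar\pi\colon f_!(f^*Y\ten X)\rtarr Y\ten f_!X$ of $\id\ten\zeta$.
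\end{defn}

Work in the Verdier--Grothendieck context, and fix an object $C$ of $\sC$ and any map
$\tau\colon T\rtarr f_!C$. The functor $\fs X=f_!(X\ten C)$ is a left adjoint, and we again
write $\hat\pi$ for the isomorphism $Y\ten\fs X\iso\fs(f^*Y\ten X)$. Define
$$\tau_Y=\hat\pi\com(\id\ten\tau)\colon Y\rtarr\fs f^*Y\quad\text{and}\quad
\om_X=\fs\epz\com\tau_{f_*X}\colon f_*X\rtarr\fs X.$$
By naturality, every map $u\colon f^*Y\rtarr X$ satisfies
\begin{equation}\label{omu}
\om\com\tilde u=\fs u\com\tau_Y.
\end{equation}
In particular $\om\com\eta=\tau_Y$. Associativity gives
$\tau_{Y\ten Z}=\hat\pi\com(\id\ten\tau_Z)$, so the case $u=\id\ten\epz$ of (\ref{omu}) reads
\begin{equation}\label{linear}
\om\com\pi=\hat\pi\com(\id\ten\om)\colon Y\ten f_*X\rtarr\fs(f^*Y\ten X).
\end{equation}

\begin{rem}
In \cite{FHM}, $\tau$ is the composite of $\eta$ with a chosen isomorphism $f_*S\iso f_!C$.
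We do not assume this, and it would not by itself make $\om_S$ an isomorphism, despite
\cite[4.13]{FHM}. Indeed, let $f^*$ be extension of scalars from a field $k$ to
$R=k[x,y]/(x,y)^2$ and let $C=R$. Then $f_!C=\Hom_k(R,k)$ is isomorphic to $f_*S=R$ as a vector
space. But $\om_S$ is $R$-linear and $\Hom_k(R,k)$ is not cyclic.
\end{rem}

\begin{lem}\label{reflect}
If $\om_S$ and $f^*\om_X$ are isomorphisms, then so is $\om_X$.
\end{lem}
\begin{proof}
Let $A=f_*S$ and $a=\epz\ten\id\colon f^*A\ten X\rtarr X$. The maps
$$f_*a\com\pi\colon A\ten f_*X\rtarr f_*X\quad\text{and}\quad
\fs a\com\hat\pi\colon A\ten\fs X\rtarr\fs X$$
are left inverse to the maps induced by $\eta\colon T\rtarr A$, and they commute with $\om$ by
(\ref{linear}). Thus $\om_X$ is a retract of $\id_A\ten\om_X$. Since $A\iso\fs S$, the
isomorphism $\hat\pi$ identifies the latter map with $\fs f^*\om_X$.
\end{proof}

\section{Sections of $\om$ in the Wirthm\"uller context}

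Throughout this section we are in the Wirthm\"uller context. Write $P=f_!S$ and $M=\fs S$.
Since $\bar\pi$ is an isomorphism, the assignment $v\mapsto v^\flat=f^*v\com(\id\ten\zeta)$ is
a bijection
$$\sD(Y\ten P,Z)\iso\sC(f^*Y,f^*Z).$$
Let $\theta\colon T\rtarr P\ten M$ be the composite $\hat\pi^{-1}\com\fs\zeta\com\tau$.
Identifying $\fs f^*Z$ with $Z\ten M$, we see from the naturality and associativity of
$\hat\pi$ that
\begin{equation}\label{flat}
\fs(v^\flat)\com\tau_Y=(v\ten\id_M)\com(\id_Y\ten\theta).
\end{equation}
A section of $\om_S$ supplies one of the two triangle identities for a duality between $P$
and $M$. The following idempotent measures the failure of the other.

\begin{lem}\label{idem}
If $\om_S$ has a section, there is an idempotent $p\colon P\rtarr P$ with the following
properties.
\begin{enumerate}
\item[(i)] $\fs(p^\flat)\com\tau=\fs\zeta\com\tau$.
\item[(ii)] If $v,w\colon Y\ten P\rtarr Z$ satisfy
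$\fs(v^\flat)\com\tau_Y=\fs(w^\flat)\com\tau_Y$, then
$v\com(\id\ten p)=w\com(\id\ten p)$.
\item[(iii)] If $p=\id$, then $P$ is dualizable and $\om_{f^*Z}$ is an isomorphism for all $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
The section is adjoint to $b^\flat\colon f^*M\rtarr S$ for some $b\colon M\ten P\rtarr T$.
By (\ref{omu}) and (\ref{flat}), $(b\ten\id_M)\com(\id_M\ten\theta)=\id_M$. Define
$p=(\id_P\ten b)\com(\theta\ten\id_P)$. Then
$$(p\ten\id_M)\com\theta=(\id_P\ten b\ten\id_M)\com(\theta\ten\theta)=\theta,$$
which is (i). Tensoring the right side of (\ref{flat}) with $P$ and composing with
$\id_Z\ten b$ produces $v\com(\id\ten p)$. This proves (ii), and (i) and (ii) together give
$p\com p=p$. If $p=\id$, then $\theta$ and $b$ exhibit $M$ as dual to $P$, and (\ref{flat}) is the
duality bijection $\sD(Y\ten P,Z)\iso\sD(Y,Z\ten M)$. By (\ref{omu}), $\sD(Y,\om_{f^*Z})$ is
then bijective for every $Y$.
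\end{proof}

An endomorphism $e$ of $S$ acts on each object $X$ by $e_X=\id_X\ten e$, and this action
commutes with all maps. In the next result, the section is not assumed to be compatible with
tensor products.

\begin{prop}\label{section}
Suppose that $s\colon\fs\rtarr f_*$ is a natural transformation with $\om\com s=\id$. Then
there is an idempotent $e\colon S\rtarr S$ such that $\fs e\com\tau=\tau$ and
$s\com\om_X=f_*(e_X)$ for all $X$. If $\om_S$ is a monomorphism, then $\om$ is an isomorphism.
\end{prop}
\begin{proof}
Let $q_Y\colon f^*Y\rtarr f^*Y$ be adjoint to $s\com\tau_Y$. For $u\colon f^*Y\rtarr X$, the
adjoint of $u\com q_Y$ is $s\com\fs u\com\tau_Y=s\com\om\com\tilde u$. Since $s$ is a
monomorphism,
\begin{equation}\label{equal}
\fs u\com\tau_Y=\fs u'\com\tau_Y\quad\text{if and only if}\quad u\com q_Y=u'\com q_Y.
\end{equation}
Also $\fs q_Y\com\tau_Y=\om\com s\com\tau_Y=\tau_Y$. Thus $e=q_T$ satisfies
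$\fs e\com\tau=\tau$ and is idempotent. Write $e'=e_{f^*Y}$. It suffices to show that $q_Y=e'$,
since we can then take $u=\epz$ in the formula for the adjoint of $u\com q_Y$.

The naturality of $\hat\pi$ gives $\fs e'\com\tau_Y=\tau_Y$, so $e'\com q_Y=q_Y$ by
(\ref{equal}). On the other hand, Lemma \ref{idem}(i) and (\ref{equal}) give
$p^\flat\com e=\zeta\com e$, that is, $p\com f_!e=f_!e$. Write $q_Y=v^\flat$ and
$\id=w^\flat$. By Lemma \ref{idem}(ii), $v$ and $w$ agree after composition with $\id\ten p$,
hence after composition with $\id\ten f_!e$. This says that $q_Y\com e'=e'$. Since $e'$
commutes with $q_Y$, they are equal. Finally, $\om\com\tilde e=\tau=\om\com\eta$, so that
$e=\id$ if $\om_S$ is a monomorphism.
\end{proof}

Recall that a functor $j\colon\sI\rtarr\sC$ with small domain is {\em dense} if every $X$ is
the colimit of the objects $j(i)$ over the comma category $j/X$. The definitions of \S1 make
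sense for $\infty$-categories as well, and they pass to homotopy categories.

\begin{thm}\label{dense}
Consider a Wirthm\"uller context of categories or of $\infty$-categories, and suppose that
$\om$ is an isomorphism on the values of a dense functor $j\colon\sI\rtarr\sC$. Then there is
an idempotent $e$ of $S$, with $\fs e\com\tau=\tau$, such that $\om_X$ is the retraction of
$f_*X$ onto the image of $f_*(e_X)$. If $\om_S$ is an isomorphism, then $\om_X$ is an
isomorphism for all $X$.
\end{thm}
\begin{proof}
Since $\fs$ preserves colimits, it is the left Kan extension of $\fs j$ along $j$. Therefore
$(\om j)^{-1}$ extends to a natural transformation $s\colon\fs\rtarr f_*$. The composite
$\om\com s$ restricts to the identity along $j$, so it is the identity, up to homotopy in the
case of $\infty$-categories. Apply Proposition \ref{section}, in that case to the homotopy
categories.
\end{proof}

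Our first example concerns a situation singled out at the end of \cite[\S2]{FHM}.

\begin{exmp}\label{hopf}
Let $A\rtarr B$ be a map of cocommutative Hopf algebras over a field $k$, and let
$f^*\colon D(B)\rtarr D(A)$ be restriction, the tensor products being taken over $k$. The unit
$k$ need not be compact and the generator $A$ need not be dualizable. However, the perfect
complexes are dense in the derived $\infty$-category, and the endomorphism ring of the unit is
$k$. Thus if $\tau\neq0$ and
$$\om\colon\RHom_A(B,X)\rtarr B\ten^{L}_A(X\ten_kC)$$
is an isomorphism for the one module $X=A$, then $e=1$ and $\om$ is an isomorphism for all $X$.
It follows that $B$ is perfect over $A$. For $A=kG$ and $B=k$, this says that duality by cap
product with a nonzero class need only be checked with coefficients in $kG$, for an arbitrary
group $G$; compare \cite[\S1]{Wall}, where finiteness is assumed. Some condition such as
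$\tau\neq0$ is needed: if $G$ is free abelian of infinite rank, then $H^*(G;kG)=0$, so for $C=0$
the map $\om$ is an isomorphism on perfect complexes but not on $k$.
\end{exmp}

The second example will be the source of our counterexamples in \S5.

\begin{exmp}\label{glue}
Let $\sN$ be a $k$-linear Grothendieck category and let $\Phi$ be an exact, $k$-linear,
accessible functor from $\sN$ to vector spaces. Let $\sA$ be the category of triples $(V,N,d)$,
where $V$ is a vector space, $N\in\sN$, and $d\colon V\rtarr\Phi N$ is linear. Kernels and
colimits are formed componentwise, and accessibility provides a set of generators, so $\sA$ is
a Grothendieck category. Using the canonical maps $\Phi(N)\ten V'\rtarr\Phi(N\ten V')$, define
$$(V,N,d)\ten(V',N',d')=\bigl(V\ten V',\,(N\ten V')\oplus(V\ten N'),\,d\ten1+1\ten d'\bigr).$$
This is a symmetric monoidal product with unit $S=(k,0,0)$, and it is exact and preserves
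colimits in each variable. It induces a product on $\sC=D(\sA)$, which is closed by Brown
representability.

Let $\sD=D(k)$, $f^*V=(V,0,0)$, and $f_!(V,N,d)=V$. These are exact adjoint functors on the
abelian level, and they define a Wirthm\"uller context with $f_!f^*=\id$. Take $C=S$ and
$\tau=\id$, so that $\om=f_!\epz$. The functor $(V,N,d)\mapsto N$ has the exact left adjoint
$lN=(0,N,0)$ and the exact right adjoint $rN=(\Phi N,N,\id)$. In particular, $f_*rN=0$ in $\sD$.
For a complex $X=(V,N,d)$, the fiber of $X\rtarr rN$ has acyclic second component, so it lies
in the essential image of the fully faithful functor $f^*$ and is $f^*f_*X$. Applying $f_!$
gives a distinguished triangle
\begin{equation}\label{tri}
f_*X\xrightarrow{\ \om\ }V\xrightarrow{\ d\ }\Phi N\rtarr\SI f_*X.
\end{equation}
Thus $\om_X$ is an isomorphism if and only if $\Phi(H_nN)=0$ for all $n$.
\end{exmp}

\section{Preliminaries on well generated categories}

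In a bare triangulated category the Kan extension used for Theorem \ref{dense} is not
available. Here we develop a substitute. Let $\sC$ be a triangulated category with coproducts
and let $\al$ be an infinite regular cardinal. The {\em telescope} of a sequence
$X_0\rtarr X_1\rtarr\cdots$ is the cofiber of $1-t\colon\coprod X_n\rtarr\coprod X_n$, where
$t$ denotes the transition maps.

\begin{defn}
Let $\sG$ be a set of objects closed under $\SI^{\pm1}$, and call a map a {\em ghost} if it is
annihilated by $\sC(G,-)$ for all $G\in\sG$. We say that $\sG$ is an {\em $\al$-compact
generating set} if the following hold.
\begin{enumerate}
\item[(G1)] If $\sC(G,X)=0$ for all $G\in\sG$, then $X=0$.
\item[(G2)] Any coproduct of ghosts is a ghost.
\item[(G3)] Any map from an object of $\sG$ to a coproduct factors through a subcoproduct with
fewer than $\al$ terms.
\end{enumerate}
We then write $\sC^\al$ for the smallest thick subcategory that contains $\sG$ and is closed
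under coproducts of fewer than $\al$ objects.
\end{defn}

By \cite{Kr1}, $\sC$ is well generated exactly when it has such a set for some $\al$. For
$\al=\aleph_0$, (G2) follows from (G3), $\sG$ is a set of compact generators, and $\sC^\al$
consists of the compact objects. Fix an $\al$-compact generating set $\sG$. We quote (i) below
from \cite{Kr1} and \cite[Ch.\,3--4]{NeeB}, and (ii) from the proof of Brown representability in
\cite{Kr2} or \cite[Ch.\,8]{NeeB}.

\begin{prop}\label{quote}
\textup{(i)} The category $\sC^\al$ is essentially small. Any map $K\rtarr\coprod_IX_i$ with
$K\in\sC^\al$ factors through a coproduct of maps $K_i\rtarr X_i$, where $K_i\in\sC^\al$ and
fewer than $\al$ of the $K_i$ are nonzero.

\textup{(ii)} Every object is the telescope of a sequence in the thick subcategory generated by
all coproducts of objects of $\sG$. In particular, $\sG$ generates $\sC$ as a localizing
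subcategory.
\end{prop}

The next lemma is essentially known; compare \cite[\S6]{Kr3}.

\begin{lem}\label{approx}
Let $E\colon\sC\rtarr\sC$ be exact and preserve coproducts. Any map $K\rtarr EX$ with
$K\in\sC^\al$ factors through $Ea$ for some map $a\colon L\rtarr X$ with $L\in\sC^\al$.
\end{lem}
\begin{proof}
Let $\Lambda(K,X)$ be the filtered colimit of the groups $\sC(K,EL)$ over all such maps $a$.
It is homological in $X$. Indeed, let $X_1\rtarr X_2\rtarr X_3$ be a triangle and suppose that
the class of $y\colon K\rtarr EL_2$ in $\Lambda(K,X_2)$ dies in $\Lambda(K,X_3)$. Then $y$ is
annihilated by some map $L_2\rtarr L_3$ over $X_2\rtarr X_3$. The fiber $L_1$ of this map maps
compatibly to $X_1$, and $y$ lifts to $EL_1$.

Hence the objects $X$ for which $\Lambda(K,X)\rtarr\sC(K,EX)$ is bijective for all
$K\in\sC^\al$ form a thick subcategory $\sX$, and it contains $\sC^\al$. It remains to show
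that $X=\coprod X_i$ is in $\sX$ if each $X_i$ is. Surjectivity follows by applying
Proposition \ref{quote}(i) to a map $K\rtarr\coprod EX_i$. For injectivity, suppose that
$Ea\com y=0$. By Proposition \ref{quote}(i), we may assume that $a\colon L\rtarr X$ is a
coproduct of maps $L_i\rtarr X_i$ with $L_i\in\sC^\al$. Their fibers $W_i$ are in $\sX$, and $y$
lifts to $E(\coprod W_i)$. By the surjectivity just proved, $y$ lifts to $EL'$ for some
$L'\rtarr\coprod W_i$ with $L'\in\sC^\al$. Then $a$ factors through the cofiber of
$L'\rtarr L$, where $y$ becomes zero.
\end{proof}

Let $\sB$ be the thick subcategory generated by the coproducts of fewer than $\al$ objects of
$\sG$. It is contained in $\sC^\al$, and in general it is smaller.

\begin{lem}\label{tele}
Every $K\in\sC^\al$ is a retract of $B\oplus B'$, where $B$ is the telescope of a sequence in
$\sB$ and $B'$ is a countable coproduct of objects of $\sB$.
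\end{lem}
\begin{proof}
Consider the objects $X$ such that every map from an object of $\sC^\al$ to $X$ factors through
an object of $\sB$. By Proposition \ref{quote}(i), they include all coproducts of objects of
$\sG$. They form a thick subcategory. To check closure under extensions, let
$X'\rtarr X\rtarr X''$ be a triangle with outer terms in the class, and let $L\rtarr X$ be given.
Factor $L\rtarr X''$ through $A''\in\sB$, and let $L'$ be the fiber of $L\rtarr A''$. Factor an
induced map $L'\rtarr X'$ through $A'\in\sB$. The given map extends over the homotopy pushout of
$A'\longleftarrow L'\rtarr L$, which is an extension of $A''$ by $A'$.

By Proposition \ref{quote}(ii), there is therefore a triangle
$$\SI^{-1}K\xrightarrow{\ d\ }\textstyle\coprod X_n\xrightarrow{\,1-t\,}\coprod X_n\rtarr K$$
with every $X_n$ in this class. Write $d=(\coprod a_n)\com d'$, where $a_n\colon K_n\rtarr X_n$
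and $K_n\in\sC^\al$. Replacing $K_n$ by $K_0\oplus\cdots\oplus K_n$, we may assume that the $a_n$
form a map of sequences. Then $\coprod a_n$ annihilates $(1-t)\com d'$, so the latter lifts to
the coproduct of the fibers of the $a_n$. It therefore factors through a coproduct of maps
$g_n\colon L_n\rtarr K_n$ with $L_n\in\sC^\al$ and $a_ng_n=0$.

We construct a sequence $B_n$ in $\sB$ and maps of sequences $j_n\colon K_n\rtarr B_n$ and
$b_n\colon B_n\rtarr X_n$ with $b_nj_n=a_n$ and $j_ng_n=0$. Start with zero objects in degree
$-1$. The map $(tb_{n-1},a_n)\colon B_{n-1}\oplus K_n\rtarr X_n$ annihilates the map from
$K_{n-1}\oplus L_n$ with components $(j_{n-1},-t)$ and $(0,g_n)$. It thus factors through the
cofiber, which is in $\sC^\al$, and then through an object $B_n$ of $\sB$. This completes the
inductive step.

Let $B$ be the telescope of the $B_n$, and complete $\coprod b_n$ to a map of triangles with
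third component $b\colon B\rtarr K$. Since $(1-t)\com(\coprod j_n)\com d'=0$, the map
$(\coprod j_n)\com d'$ lifts to $\SI^{-1}B$. Let $j\colon K\rtarr B$ be the suspension of a lift.
Then $d\com\SI^{-1}(bj)=d$, so $1-bj$ factors through $\coprod X_n$. By Proposition
\ref{quote}(i) and our choice of the $X_n$, it factors through a countable coproduct $B'$ of
objects of $\sB$.
\end{proof}

\begin{prop}\label{split}
Let $\om\colon R\rtarr F$ be a natural transformation, commuting with $\SI$, between exact
functors from $\sC$ to a triangulated category. Suppose that $F$ preserves coproducts and that
$\om$ is an isomorphism on coproducts of fewer than $\al$ objects of $\sG$. Then $\om_K$ is a
split epimorphism for all $K\in\sC^\al$.
\end{prop}
\begin{proof}
By the five lemma, $\om$ is an isomorphism on $\sB$. For objects $B_n$ of $\sB$, the inverses of
the $\om_{B_n}$ assemble to a section $s\colon F(\coprod B_n)\rtarr R(\coprod B_n)$ of $\om$. If
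the $B_n$ form a sequence with telescope $B$, then $s$ commutes with $1-t$, so $(s,s)$ extends to
a map of triangles with third component $s'\colon FB\rtarr RB$. Now $(\id,\id,\om\com s')$ is a
map of triangles, so $\om\com s'$ is an isomorphism and $\om_B$ has a section. The conclusion
follows from Lemma \ref{tele}.
\end{proof}

\section{Countable coproducts and compact objects}

We say that a triangulated category {\em has a model} if it is the homotopy category of a stable
$\infty$-category. Recall that a nonprincipal countably complete ultrafilter exists if and only
if a measurable cardinal does. A map is {\em phantom} if it annihilates all maps from compact
objects.

\begin{thm}\label{countable}
Let $\sD$ be a compactly generated triangulated category. Assume that $\sD$ has a model or that
there is no measurable cardinal. If $\sD(M,-)$ preserves countable coproducts, then $M$ is
compact.
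\end{thm}
\begin{proof}
Let $X=\coprod_IX_i$. For $J\subset I$, let $e_J$ be the idempotent of $X$ with image
$\coprod_JX_i$. If $x\colon M\rtarr X$ and $\{J_n\}$ is a countable partition of $I$, then almost
all of the $e_{J_n}x$ vanish and their sum is $x$. Call $x\neq0$ an atom if each $e_Jx$ is $0$ or
$x$. For an atom, the sets $J$ with $e_Jx=x$ form a countably complete ultrafilter. Every $x$ is
a finite sum of atoms, since otherwise repeated bisection would produce infinitely many disjoint
sets $J$ with $e_Jx\neq0$. For a countably complete ultrafilter $\sU$ on $I$, define
$$H_\sU(X_\bullet)=\{x\colon M\rtarr X\mid e_Jx=x\text{ for all }J\in\sU\}.$$
Finitely many distinct ultrafilters contain pairwise disjoint sets, so
$$\sD(M,X)=\textstyle\bigoplus_\sU H_\sU(X_\bullet).$$
This is natural in the family $X_\bullet$. Hence each $H_\sU$ takes families of distinguished
triangles to exact sequences. The principal ultrafilters contribute $\bigoplus\sD(M,X_i)$. It
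remains to show that $H_\sU=0$ when $\sU$ is nonprincipal, and for this we may assume that $\sD$
has a model.

Replace $I$ by a member of $\sU$ of least cardinality, and identify it with that cardinal. Then
no proper initial segment of $I$ is in $\sU$. The model has products and colimits, and
$\sD(K,-)$ commutes with its filtered colimits when $K$ is compact \cite[1.4.4.1]{Lur}. We can
therefore form ultraproducts
$$\textstyle\prod_\sU Z_\ga=\colim_{J\in\sU}\prod_{\ga\in J}Z_\ga,$$
and $\sD(K,-)$ carries them to ultraproducts of abelian groups. Write $Z^\sU$ for the
ultrapower of $Z$ and $\delta_Z\colon Z\rtarr Z^\sU$ for the diagonal map. We make two
observations.

First, $\delta_X$ annihilates every $x\in H_\sU(X_\bullet)$. Let
$\Delta\colon X\rtarr\prod_{\ga\in I}X$ have components $e_{\{i\mid i<\ga\}}$. Then $\Delta x=0$.
On the summand $X_i$, the map $\Delta$ agrees with the diagonal in all coordinates $\ga>i$, and
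these form a member of $\sU$. Thus $\delta_X$ is the composite of $\Delta$ and the map
$\prod X\rtarr X^\sU$.

Second, the canonical map $\coprod X_i^\sU\rtarr X^\sU$ is a split monomorphism. Let $g$ run
through representatives, including the constant functions, of the functions $I\rtarr I$ modulo
$\sU$. It suffices to show that
$$\textstyle\coprod_g\prod_\sU X_{g(\ga)}\rtarr X^\sU$$
is an isomorphism. Applying $\sD(K,-)$ reduces this to the same statement for abelian groups.
There the map is injective because finitely many distinct $g$ take pairwise distinct values on a
member of $\sU$. It is surjective because, by countable completeness, a family of elements of a
direct sum has supports of a constant finite size $n$ on a member of $\sU$. Enumerating these
supports gives $n$ functions $g$.

Together, the observations show that $(\coprod\delta_{X_i})\com x=0$. Hence $x$ lifts to an
element of $H_\sU(X'_\bullet)$, where $X_i'$ is the fiber of $\delta_{X_i}$. The maps
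$X_i'\rtarr X_i$ are phantom, since a group embeds in its ultrapower, and so is their coproduct.
Iterating, we see that for every $n$ the map $x$ factors through a composite of $n$ phantom maps.

Finally, consider the objects $Z$ for which there is an $n$ such that all composites of $n$
phantom maps are annihilated by $\sD(Z,-)$. They form a thick subcategory, the values of $n$
adding under extensions (the ghost lemma; see \cite{Chr}), and they include all coproducts of
compact objects. By Proposition \ref{quote}(ii), $M$ is the telescope of a sequence of such
objects. Since $\sD(M,-)$ preserves countable coproducts, the identity of $M$ factors through a
term of the sequence. Thus $M$ is such an object, and $x=0$.
\end{proof}

\section{The formal isomorphism theorems}

From now on, as in \cite[\S6]{FHM}, $\sC$ and $\sD$ carry triangulations compatible with their
products, $f^*$ and $f_!$ are exact, and the structure isomorphisms commute with $\SI$. Then
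$f_*$ and $f^!$ are exact and $\om$ commutes with $\SI$. In the first theorem we assume the
Wirthm\"uller context. Since $\bar\pi$ is a map between exact left adjoints in the variable $X$,
its invertibility need only be checked for $X\in\sG$.

\begin{thm}[Formal Wirthm\"uller isomorphism]\label{FW}
In the Wirthm\"uller context, let $\sC$ have coproducts and an $\al$-compact generating set $\sG$.
For any object $C$ and any map $\tau\colon T\rtarr f_!C$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\om\colon f_*X\rtarr f_!(X\ten C)$ is an isomorphism for all $X\in\sC$.
\item[(ii)] $\om$ is an isomorphism on $S$ and on all coproducts of fewer than $\al$ objects
of $\sG$.
\item[(iii)] $\om$ is an isomorphism on $S$ and an epimorphism on all objects of $\sC^\al$.
\end{enumerate}
When they hold, $f_!S$ is dualizable, $\pi$ is an isomorphism, $f_*$ has the right adjoint
$\Hom(C,f^*(-))$, and $f^*$ preserves compact objects.
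\end{thm}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition \ref{split}. Assume (iii), and
let $K$ denote an arbitrary object of $\sC^\al$.

{\em Step 1. For every $X$, every map $K\rtarr f^*\fs X$ lifts through $f^*\om_X$.}
By Lemma \ref{approx}, the map factors through $f^*\fs a$ for some $a\colon L\rtarr X$ with
$L\in\sC^\al$. Epimorphisms in a triangulated category split, so $\om_L$ has a section, and the
claim follows by naturality.

{\em Step 2. Suppose that $\om_{f^*Y}$ is an isomorphism. If $u\colon f^*Y\rtarr X$ and
$x\colon K\rtarr f^*Y$ satisfy $f^*(\om\com\tilde u)\com x=0$, then $f^*\tilde u\com x=0$.}
Let $i\colon W\rtarr f^*Y$ be the fiber of $u$. By (\ref{omu}), $f^*\fs u$ annihilates
$f^*\tau_Y\com x$, which therefore lifts to $f^*\fs W$. By Step 1, there is a map
$z\colon K\rtarr f^*f_*W$ with
$$f^*\tau_Y\com x=f^*(\fs i\com\om_W)\com z=f^*(\om_{f^*Y}\com f_*i)\com z.$$
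Since $\tau_Y=\om_{f^*Y}\com\eta$, we obtain $f^*\eta\com x=f^*f_*i\com z$. Now compose with
$f^*f_*u$.

{\em Step 3. The object $P=f_!S$ is dualizable, and $\om_{f^*Y}$ is an isomorphism for all $Y$.}
Let $p$ be the idempotent of Lemma \ref{idem}, and let $u=\zeta-p^\flat\colon S\rtarr f^*P$. Then
$\om\com\tilde u=0$ by part (i) of that lemma. Step 2, with $Y=T$, shows that $u\com x=0$ for
every $x\colon K\rtarr S$. By adjunction, $(1-p)\com f_!x=0$ for every such $x$. By Lemma
\ref{approx}, applied to $f^*f_!$, it follows that $f^*(1-p)$ annihilates every map from an
object of $\sC^\al$ to $f^*P$. Thus $f^*p$ is an isomorphism by (G1). Being idempotent, it is the
identity. Therefore $p^\flat=\zeta$ and $p=\id$, and Lemma \ref{idem}(iii) applies.

{\em Step 4. Conclusion.} We may now apply Step 2 with $Y=f_*X$ and $u=\epz$, so that
$\tilde u=\id$. It shows that $\sC(K,f^*\om_X)$ is injective, and this map is surjective by
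Step 1. Hence $f^*\om_X$ is an isomorphism, and so is $\om_X$ by Lemma \ref{reflect}.

For the last statement, $\pi$ is an isomorphism by (\ref{linear}), and $\Hom(C,f^*(-))$ is right
adjoint to $\fs\iso f_*$. In particular $f_*$ preserves coproducts, so its left adjoint
preserves compact objects.
\end{proof}

In \cite{FHM}, the unit of a compactly generated category is required to be compact. It then
lies in the thick subcategory generated by $\sG$. Thus the hypotheses in the first sentence of
\cite[6.1]{FHM} already imply the strongest conclusion of that theorem.

\begin{cor}
Suppose that $f^*$ has a left adjoint $f_!$ and that $\sC$ is compactly generated, with compact
unit and generating set $\sG$. If $\bar\pi$ and $\om$ are isomorphisms for $X\in\sG$, then they
are isomorphisms for all $X\in\sC$.
\end{cor}

The question of when $\om$ is an isomorphism in the Verdier--Grothendieck context is raised in
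\cite[4.18]{FHM}. One further condition is needed there.

\begin{thm}\label{FWV}
In the Verdier--Grothendieck context, let $\sC$ have coproducts and an $\al$-compact generating
set $\sG$. Then $\om$ is an isomorphism for all $X$ if and only if condition \textup{(ii)} of
Theorem \ref{FW} holds and $\pi\colon Y\ten f_*S\rtarr f_*f^*Y$ is an isomorphism for all $Y$.
\end{thm}
\begin{proof}
When $\om_S$ is an isomorphism, (\ref{linear}) shows that the condition on $\pi$ holds if and
only if every $\om_{f^*Y}$ is an isomorphism. This replaces Step 3, which is the only step above
that uses the Wirthm\"uller context.
\end{proof}

We turn to the map $\phi\colon f^*Y\ten f^!Z\rtarr f^!(Y\ten Z)$, which is the adjoint of
$(\id\ten\sigma)\com\hat\pi^{-1}$. It is always an isomorphism when $Y$ is dualizable
\cite[3.9]{FHM}. A test on dualizable generators therefore gives no information about it, but a
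test on one infinite coproduct does.

\begin{thm}[Formal Grothendieck and Verdier isomorphisms]\label{FGV}
In the Verdier--Grothendieck context, let $\sC$ be compactly generated and let $\sD$ be compactly
generated by dualizable objects. Assume that $\sD$ has a model or that there is no measurable
cardinal. The following are equivalent.
\begin{enumerate}
\item[(i)] $\phi$ is an isomorphism for all $Y$ and $Z$.
\item[(ii)] $\phi$ is an isomorphism for $Y=\coprod_{\mathbb N}T$ and all $Z$.
\item[(iii)] $f^!$ preserves countable coproducts.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (i) implies (ii). The map in (ii) is the canonical map
$\coprod_{\mathbb N}f^!Z\rtarr f^!(\coprod_{\mathbb N}Z)$. Any countable family $\{Z_n\}$ is a
termwise retract of the constant family at $Z=\coprod Z_n$, so (ii) implies (iii). Assume (iii).
For compact $X\in\sC$, the functor $\sD(f_!X,-)\iso\sC(X,f^!(-))$ preserves countable coproducts,
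hence all coproducts by Theorem \ref{countable}. Since such $X$ detect isomorphisms, $f^!$
preserves all coproducts. For fixed $Z$, the objects $Y$ for which $\phi$ is an isomorphism thus
form a localizing subcategory, and it contains the generators.
\end{proof}

No model is required for $\sC$, for the functors, or for the products. A coproduct preserving
tensor exact functor between rigidly-compactly generated categories always gives a Grothendieck
context \cite[1.3]{BDS}. Under the assumption on $\sD$ in the theorem, (ii) and (iii) can
therefore be added to the equivalent forms of Grothendieck--Neeman duality in \cite[1.7]{BDS}.

We end by examining the hypotheses. Example \ref{hopf} shows that $S$ cannot be omitted from
Theorem \ref{FW}(ii). In the next two examples we return to Example \ref{glue}, where $\sC$ is
well generated, $\sD=D(k)$, $C$ is invertible, and $f_!S=T$. In both, $\sG$ consists of the
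shifts of $S$ and $lk$.

\begin{exmp}\label{notperfect}
Theorem \ref{FW} fails for arbitrary generating sets, even if one tests on all of their
coproducts. Let $\sN$ be the category of $x$-power torsion $k[x]$-modules, and let
$$\Phi N=\bigl(\textstyle\prod_{\mathbb N}N\bigr)[1/x],$$
the product being formed in all $k[x]$-modules. The simple module $k$ generates $D(\sN)$, and
every complex $(V,N,d)$ is an extension of $f^*V$ by $lN$. Thus $\sG$ generates $\sC$ as a
localizing subcategory. Since $\Phi N=0$ when $xN=0$, the map $\om$ is an isomorphism on every
coproduct of objects of $\sG$. It is not an isomorphism on $lN$ for $N=k[x^{\pm1}]/k[x]$, because
the element $(x^{-n})_n$ of $\prod N$ is not torsion.
\end{exmp}

\begin{exmp}\label{cardinal}
The bound in Theorem \ref{FW}(ii) is sharp for every successor cardinal $\al=\kappa^+$, with
$\kappa$ infinite. Let $\sN$ be the category of vector spaces. Let $\Phi N$ be the quotient of
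$N^\kappa$ by the subspace of families whose span has dimension less than $\kappa$. The functor
$\Phi$ is $k$-linear, hence exact, and it preserves $\kappa^+$-filtered colimits. It vanishes on
$N$ exactly when $\dim N<\kappa$. Thus $\om$ is an isomorphism on all coproducts of fewer than
$\kappa$ objects of $\sG$, but not on $\coprod_\kappa lk$.

We check that $\sG$ is a $\kappa^+$-compact generating set. For $X=(V,N,d)$, we have
$\sC(\SI^nlk,X)=H_nN$, and (\ref{tri}) gives a natural exact sequence
$$H_{n+1}V\rtarr\Phi(H_{n+1}N)\rtarr\sC(\SI^nS,X)\rtarr H_nV\rtarr\Phi(H_nN).$$
This proves (G1) and (G3). For $X=\coprod X_i$, the map $\bigoplus\Phi(H_nN_i)\rtarr\Phi(H_nN)$
is injective, as one sees by projecting to the summands. Hence $\sC(\SI^nS,X)$ is spanned by the
images of the groups $\sC(\SI^nS,X_i)$ and $\Phi(H_{n+1}N)$. A coproduct of ghosts induces zero on
$H_*N$ and annihilates all of these images. This proves (G2).
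\end{exmp}

\begin{exmp}
The condition on $\pi$ cannot be omitted from Theorem \ref{FWV}, even when both categories are
compactly generated with compact unit. Let $R=k[[x]]$ and let $Q$ be its field of fractions. Give
$$\sD=D(k)\times D(Q)\quad\text{and}\quad\sC=D(k)\times D(Q)\times D(R)$$
the products of Example \ref{glue} with $\Phi=0$. The functors $f^*(V,N)=(V,N,N)$ and
$f_!(V,N,L)=(V,N)$ are strong symmetric monoidal left adjoints with $f_!f^*=\id$, so they define a
Verdier--Grothendieck context. For $C=S$ and $\tau=\id$, the map $\om$ is the projection
$$f_*(V,N,L)=(V,\,N\oplus\RHom_R(Q,L))\rtarr(V,N).$$
Since $R$ is complete, $\RHom_R(Q,R)=0$. Thus $\om$ is an isomorphism on all compact objects. It is
not an isomorphism on $(0,0,Q)$.
\end{exmp}

\begin{rem}
The ultrafilters in the proof of Theorem \ref{countable} cannot be dismissed on general grounds.
If $\sU$ is nonprincipal and countably complete, then the functor $\Phi N=N^\sU$ on vector spaces
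preserves countable direct sums but not all direct sums. By (\ref{tri}), the same is true of
$\sC(S,-)$ in Example \ref{glue}. So if a measurable cardinal exists, Theorem \ref{countable}
fails for well generated categories with models. We do not know whether, in the presence of
measurable cardinals, Theorems \ref{countable} and \ref{FGV} hold for compactly generated
categories without models.
\end{rem}

\end{document}
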